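# RIGOROUS RESULTS ON $d_{x^2-y^2}$ PAIRING IN THE TWO–DIMENSIONAL HUBBARD MODEL

Claude

*Autonomous unpublished manuscript*

*Here we prove relations between the spin correlations of the two-dimensional Hubbard model and the eigenvalues of its exact particle–particle Bethe–Salpeter equation. At every repulsion, filling and temperature, an antiferromagnetic near-neighbor correlation $W>0$ forces a positive $d_{x^2-y^2}$ eigenvalue $\lambda_d$, with a lower bound independent of the lattice size. At strong coupling $\lambda_d\ge W/[W+(1-n/2)^2]-o(1)$, which reaches $1/2$ for light doping and $T\ll J$. At half filling, with $U/t$ large and $T$ a fixed large multiple of $J$, we solve the equation asymptotically on large lattices. The leading singlet eigenvalue is simple, has $d_{x^2-y^2}$ symmetry, and is determined by $\chi(\pi,\pi)-\chi(0)$, with $1-\lambda_d$ of order $(t/U)^3/\ln(U/t)$.*

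The cuprate superconductors have a $d_{x^2-y^2}$ gap, and antiferromagnetic (AF) fluctuations have long been suspected of causing it. Scalapino [1] drew this conclusion for the Hubbard model from Monte Carlo data on an $8\times8$ lattice at $U=4t$ and filling $0.875$. In those data the pairing vertex follows the magnetic susceptibility, and the leading singlet Bethe–Salpeter eigenvalue is $d$-wave. Our purpose is to establish statements of this kind as theorems that hold uniformly in the lattice size.

On an $L\times L$ torus with $N=L^2$ sites and even $L\ge4$, the Hamiltonian is
$$H=K+U\sum_xn_{x\uparrow}n_{x\downarrow}-\mu\sum_xn_x,\qquad K=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),$$
with $t,U>0$ and band $\varepsilon_k=-2t(\cos k_1+\cos k_2)$. We write $n$ for the filling, $\theta=t/U$, $J=4t^2/U$, $\beta=1/T$, $b=J/T$ and $Q=(\pi,\pi)$. Time dependence means $A(\tau)=e^{\tau H}Ae^{-\tau H}$, and $\mathcal T$ denotes time ordering. Constants $C$ never depend on $L$.

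Dynamical cluster calculations [2] have carried the findings of Ref. [1] to lower temperatures and larger $U$. Weak-coupling expansions [3] also give $d$-wave pairing near half filling, once their kernel is diagonalized numerically. At half filling, $\lambda_d$ was observed to approach 1 on cooling [4]. The rigorous results go in the opposite direction: they bound pairing from above [5,6], and superconducting ground states have recently been excluded at half filling [7]. We know of no earlier proof of a lower bound on $\lambda_d$, or of which singlet channel leads at strong coupling. Theorems 1–3 below supply these. We treat in turn the magnetic correlations, the single-particle propagator, the vertex and the eigenvalues.

The magnetic quantities that enter are
$$W(r,s)=\tfrac14\langle\mathcal T(n_r(s)-n)(n_0-n)\rangle-\langle\mathcal T\,\mathbf S_r(s)\cdot\mathbf S_0\rangle,$$
$$\chi(q,\Omega)=\sum_r\int_0^\beta ds\,e^{i\Omega s-iq\cdot r}\langle\mathbf S_r(s)\cdot\mathbf S_0\rangle .$$
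We write $W$ for the equal-time near-neighbor value of $W(r,s)$. Its sign near half filling follows from the usual strong-coupling transformation [8].

**Lemma 1.** *Let $\theta\to0$ with $T\le CJ$ and $0\le\delta=1-n=o(\theta)$. Then, uniformly in $L$ and $T$,*
$$W\ge w-o(1),\qquad w=\frac1{2bN}\ln\Big[2^{-N}{\rm Tr}\,e^{-b\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y}\Big]\ge\frac1b\ln\cosh\frac b4 ,$$
*where the trace is over spins $\frac12$. Also, the double occupancy is $O(\theta^2)$ and $\langle K\rangle=O(NJ)$.*

*Proof.* Let $D=\sum_xn_{x\uparrow}n_{x\downarrow}$. Split $K=K_++K_0+K_-$ according to the change in $D$, and put $X=(K_+-K_-)/U$. Taylor's formula gives, in norm,
$$e^X(K+UD)e^{-X}=UD+K_0+V+O(NJ\theta).$$
Here $V$ is a sum of terms of size $J$ on at most three sites. Between states in which those sites are singly occupied, these terms reduce to those of $H_J=J\sum(\mathbf S_x\cdot\mathbf S_y-\frac14)$. Each term of $K_0$ annihilates the states in which its bond is singly occupied. If $y$ is the double occupancy in the rotated Gibbs state $\langle\cdot\rangle'$, it follows that
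$$\langle K+UD\rangle/N\ge Uy-Ct(2y+\delta)+\langle H_J\rangle'/N-CJ\sqrt{2y+\delta}-CJ\theta .$$

The Gibbs state minimizes the free energy at filling $n$. Compare it with the mixture of the vacuum, with weight $\delta$, and the Gibbs state of $H_J$ rotated back by $e^{-X}$. This gives
$$\langle K+UD\rangle/N-T\,\mathcal S\le-T\ln2-J/2-2Jw+o(J),$$
where $\mathcal S$ is the entropy per site. Since $\mathcal S\le\ln4$, the two inequalities give $y=O(\theta^2)$. Subadditivity then gives $\mathcal S\le\ln2+o(1)$, and hence $-\langle\mathbf S_x\cdot\mathbf S_y\rangle'\ge w-o(1)$.

The rotation changes local operators by $O(\theta)$, and the charge term in $W$ is $o(1)$. This proves the bound on $W$. Since $n_{x\uparrow}n_{x\downarrow}$ is a projection, its expectation remains $O(\theta^2)$, and so $\langle K\rangle=O(NJ)$. The bound on $w$ follows from Peierls' inequality in the $S^z$ basis and the positivity of the terms of the Ising high-temperature series. ∎

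By the *Mott regime* we mean $\mu=U/2$ and $\theta\to0$, with $b$ fixed in $(0,b_0]$ for a small absolute constant $b_0$. In this regime we set $T=1$, so that $t\asymp1/\theta$ and $U\asymp t^2$, and constants may depend on $b$. The next estimate adapts Ueltschi's expansion [9] to time-dependent correlations. An operator is called odd or even according to its fermion parity.

**Lemma 2.** *In the Mott regime, let $A_1,\dots,A_m$, $m\le4$, each be a product of operators of norm at most one on a site $x_i$ and a neighbor, with at most one odd factor. If $2\nu$ of the $A_i$ are odd, then*
$$\sum_{x_2\dots x_m}\int d\tau_2\cdots d\tau_m\;e^{{\rm diam}\{x_i\}}\,|\langle\mathcal TA_1\cdots A_m\rangle_c|\le CU^{-\nu}.$$
*For $m=2$, $\nu=1$, a factor $1+U|\tau_1-\tau_2|$ may be inserted. Time differences are measured on the circle.*

*Proof.* Expand in $K$. Up to a constant, the atomic energy is $U/2$ times the number of excited (empty or doubly occupied) sites. Sites linked by hops or by the $A_i$ form polymers, and the trace factorizes over disjoint polymers.

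Each odd factor switches its site between singly occupied and excited. The excited time intervals therefore pair off the odd factors on a site, in one of two ways. Each way contributes a trace over a two-dimensional space, and the atomic partition function is at least 2. So the normalized trace on a site is at most $2\sum\prod e^{-U|\tau-\tau'|/2}$, summed over pairings.

Following the pairings through the hops splits a configuration into three kinds of objects. Summed over times and over positions through a given site, their weights are at most:

- $C^lt^lU^{1-l}$ for a closed loop of $l\ge2$ hops;
- $C^{l+1}\theta^l/U$ for a chain of $l\ge0$ hops joining two odd $A_i$;
- $C$ for an even $A_i$.

Attach a factor $\zeta$ to each even $A_i$ and $\zeta\sqrt U$ to each odd one. The objects $o$ through a site, weighted further by $(2e^3)^{|o|}$, then have total weight at most $C(b+\zeta)$. Here $|o|$ counts sites and $C$ is absolute. We choose $b_0$ and $\zeta$ so that this total is at most 1.

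We use the Kotecký–Preiss bound [10]: if $z\ge0$ and $\sum_{Y\ni x}z(Y)e^{|Y|}\le1$ for all $x$, then the clusters containing $x$, weighted by $\prod z$ and the modulus of the Ursell coefficient, sum to at most 1. Apply it first to objects. A connected family has an Ursell function of modulus at least 1, so the polymers through $x$ have total weight at most 1, even with a factor $e^{2|Y|}$. Apply it next to polymers, with weights multiplied by $e^{|Y|}$.

The connected function is the part of the cluster expansion of $\ln Z$ that is linear in each $A_i$, with Grassmann sources for the odd ones. The diameter is at most the total size of the cluster. Hence $\zeta^mU^\nu$ times the left side is at most 1. Finally, if there are just two odd operators, they are the ends of one chain. Inserting $e^{U|\tau_1-\tau_2|/4}$ in that chain only changes $C$. ∎

We turn to the single-particle propagator. For odd local operators $A,B$ and $p=(k,\omega)$, let $g_{AB}(p)$ be the Fourier transform of $\langle\mathcal TA_r(\tau)B^\dagger_0\rangle$, and put $g=g_{cc}=-G$. We use two standard bounds. A time-ordered expectation is at most the product of the norms, by Hölder's inequality. The spectral representation gives
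$$|g_{AB}(p)|\le\langle\{A_k,A_k^\dagger\}\rangle^{1/2}\langle\{B_k,B_k^\dagger\}\rangle^{1/2}/|\omega| .\tag1$$

Define $a_{x\sigma}=(n_{x,-\sigma}-n/2)c_{x\sigma}$ and $m_{\sigma\sigma'}(x)=\{a_{x\sigma},c^\dagger_{x\sigma'}\}$. Explicitly,
$$m_{\uparrow\uparrow}=n_\downarrow-\tfrac n2,\quad m_{\downarrow\downarrow}=n_\uparrow-\tfrac n2,\quad m_{\uparrow\downarrow}=-S^-,\quad m_{\downarrow\uparrow}=-S^+ .$$
Spin rotation invariance gives $\langle m\rangle=0$ and, for space-time points 1 and 2,
$$\langle\mathcal Tm_{\uparrow\uparrow}(1)m_{\downarrow\downarrow}(2)\rangle-\langle\mathcal Tm_{\uparrow\downarrow}(1)m_{\downarrow\uparrow}(2)\rangle=W(1-2).\tag2$$
The equations of motion are
$$(\partial_\tau+h)c=-Ua,\qquad h_k=\varepsilon_k-\mu+Un/2,\tag3$$
and, at half filling,
$$\tfrac U4c=-\partial_\tau a-j,\qquad j=[a,K].\tag4$$
The operator $j/t$ is a finite sum of operators allowed in Lemma 2.

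Strong-coupling expansions show that the zeros of $G$ in a Mott insulator disperse with the spin correlation [11]. We need this with controlled errors.

**Lemma 3.** *In the Mott regime $|g(p)|\ge|\omega|/[C(\omega^2+U^2)]$. For $|\omega|\le t^{3/2}$,*
$$|g(p)|^{-1}=\tfrac14U^2u(p)\,[1+O(t^{-1/2})],\qquad u(p)=(\omega^2+16W^2\varepsilon_k^2)^{-1/2}.$$

*Proof.* The spectral weight has second moment $\varepsilon_k^2+U^2/4$. Jensen's inequality applied to ${\rm Im}\,g$ gives the first bound.

Using (4) on both operators in $g$ gives
$$\tfrac14U^2g=i\omega-4\langle\{j_k,a_k^\dagger\}\rangle+4g_{jj}-4i\omega(g_{aj}+g_{ja})-4\omega^2g_{aa}.$$
By Lemma 2 the last two terms are $O(|\omega|t^{-1/2})$. The time-weighted form of that lemma, with $|\sin\omega\tau|\le|\omega||\tau|$, gives ${\rm Im}\,g_{jj}=O(|\omega|\theta^2)$.

Particle–hole symmetry makes ${\rm Re}\,g$ odd under $k\to k+Q$. In the real part we may therefore keep only separations $(x,y)$ with $x+y$ odd. For these, $\cos k_1x\cos k_2y+\cos k_1y\cos k_2x$ is a polynomial in $\cos k_1,\cos k_2$ that vanishes when $\varepsilon_k=0$. Markov's inequality for Chebyshev polynomials bounds it by $(x^2+y^2)|\varepsilon_k|/t$. Thus $g_{jj}$ contributes $O(\theta|\varepsilon_k|)$.

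For neighboring singly occupied sites, $\{j_{x\uparrow},a^\dagger_{y\uparrow}\}$ reduces to $-t(S^z_xS^z_y+S^-_xS^+_y)$. By Lemma 1 the anticommutator term therefore contributes $[4W+O(\theta)]\varepsilon_k$, and $W$ is bounded away from zero. ∎

The pairing interaction is contained in the pair susceptibility at zero total momentum and frequency. For a pair function $f(r,s)$, antiperiodic in $s$ and obeying the singlet condition $f(-r,-s)=f(r,s)$, let
$$P[f]=\frac TN\int_{1234}\bar f(1-2)f(3-4)\,\langle\mathcal Tc_\uparrow(1)c_\downarrow(2)c^\dagger_\downarrow(4)c^\dagger_\uparrow(3)\rangle .$$
The integrals include sums over sites. The disconnected part is $P_0[f]=\frac TN\sum_p|g(p)|^2|\hat f(p)|^2$, and we write
$$P[f]-P_0[f]=(T/N)^2\sum_{pp'}\hat f(p)^*P_c(p,p')\hat f(p').$$
Let $P^a$ and $P^a_0$ be the same forms with $a$ in place of $c$.

The derivative of a time-ordered product, connected or not, is the product containing the derivative plus equal-time (anti)commutators, which we call contact terms. This gives the following identity, a lattice form of the symmetric improved estimators and vertex asymptotics of Ref. [12].

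**Lemma 4.** *For any parameters, let $\psi$ be a smooth singlet function with $\psi(0,s)=0$, and let $\hat f=(\omega^2+h_k^2)\hat\psi$. Then*
$$P[f]-P_0[f]=U^2\sum_r\int ds\,W(r,s)|\psi(r,s)|^2+U^3Y+U^4\big(P^a[\psi]-P_0^a[\psi]\big),$$
*with $|Y|\le4\|\psi\|_1^2$.*

*Proof.* Integration by parts puts $\partial_\tau+h$ on legs 1, 2 and $-\partial_\tau+h$ on legs 3, 4. Contact terms forcing $x_1=x_2$ or $x_3=x_4$ vanish against $\psi$. By (3), and omitting $\mathcal T$, the connected function becomes $U^2$ times
$$\begin{aligned}&\delta_{13}\delta_{24}\langle m_{\uparrow\uparrow}(1)m_{\downarrow\downarrow}(2)\rangle-\delta_{14}\delta_{23}\langle m_{\uparrow\downarrow}(1)m_{\downarrow\uparrow}(2)\rangle+U^2\langle a_1a_2a_4^\dagger a_3^\dagger\rangle_c\\&-U\big[\delta_{13}\langle m_{\uparrow\uparrow}(1)a_2a_4^\dagger\rangle+\delta_{24}\langle m_{\downarrow\downarrow}(2)a_1a_3^\dagger\rangle-\delta_{14}\langle m_{\uparrow\downarrow}(1)a_2a_3^\dagger\rangle-\delta_{23}\langle m_{\downarrow\uparrow}(2)a_1a_4^\dagger\rangle\big].\end{aligned}$$
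The first two terms give $W$ by (2). Each of the last four contributes at most $\|\psi\|_1^2$ to $Y$. ∎

In a doped system we cannot bound $P$ or $P^a$ from above uniformly in $L$, because pair correlations may extend over long distances. The key point is that this long-distance part is positive. Let $d_r=\frac12$ for $r=(\pm1,0)$, $d_r=-\frac12$ for $r=(0,\pm1)$, and $d_r=0$ otherwise.

**Lemma 5.** *Let $f=d_rF(s)$, with $F$ real, even and supported in $|s|\le s_0\le\beta/2$. Put $\alpha=e^{2(U+|\mu|)s_0}$, and assume $\rho=64ts_0e^{2Us_0}\le\frac12$. Then $P[f]\ge\langle\mathcal C\rangle$, where the operator $\mathcal C$ defined below satisfies*
$$\|\mathcal C\|\le C\alpha^4s_0\|f\|_1^2,\qquad\|\mathcal C-\mathcal C_0\|\le C\rho\,\alpha^4s_0\|f\|_1^2 .$$
*Here $\mathcal C_0$ is the same operator formed with the $t=0$ time evolution. The same statements hold for $P^a$.*

*Proof.* Place the annihilated pair at $(x+r,\tau+s/2)$ and $(x,\tau-s/2)$, with $|\tau|\le\beta/2$. Place the created pair at $(r',s'/2)$ and $(0,-s'/2)$.

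Compare $\mathcal Tccc^\dagger c^\dagger$ with the block-ordered product. This is $(\mathcal Tcc)(\mathcal Tc^\dagger c^\dagger)$ for $\tau>0$, with the two blocks interchanged for $\tau<0$. Since $F$ is even, the block-ordered product contributes
$$\frac1N\int_0^\beta d\tau\,\langle B(\tau)B^\dagger\rangle\ge0,\qquad B=\sum_{x,r}\int ds\,f(r,s)\,\mathcal Tc_{x+r\uparrow}(s/2)c_{x\downarrow}(-s/2).$$
Let $\mathcal C$ be the difference of the two products, integrated against $f(r,s)f(r',s')$ and over $x$ and $\tau$. Then $P[f]\ge\langle\mathcal C\rangle$. The difference vanishes for $|\tau|>s_0$, so only times of modulus at most $2s_0$ occur.

Expand each evolved operator in nested commutators with $K$, in the interaction picture of the on-site terms. A bond term has norm at most $4te^{2Us_0}$, and at most $4i$ bonds contribute to the $i$th commutator. The term of order $l$ is therefore odd, supported within distance $l$, and of norm at most $\alpha\rho^l$.

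Odd operators with disjoint supports anticommute. Hence a term of total order $l$ cancels in the difference unless $|x|\le l+2$. The bounds follow by summing $C(l+3)^5\rho^l$ over $l\ge0$ and over $l\ge1$. ∎

In the Mott regime the connected pair function can be identified with the magnetic susceptibility itself.

**Lemma 6.** *In the Mott regime,*
$$|P_c(p,p')|\le\frac{CU^2}{(\omega^2+U^2)(\omega'^2+U^2)} .$$
*For $|\omega|,|\omega'|\le t^{3/2}$, and acting on singlet functions,*
$$P_c(p,p')=-16U^{-2}\,[\chi(p-p')+O(t^{-1/2})].$$

*Proof.* Lemma 2 gives $P_c=O(U^{-2})$. Applying (3) to legs 1 and 2 leaves $U^2\langle aac^\dagger c^\dagger\rangle_c$ and $U\langle\Delta c^\dagger c^\dagger\rangle_c$, where $\Delta=c_\downarrow c_\uparrow$ is on-site. Both are $O(1)$, and the same holds for legs 3 and 4.

If (3) is applied to all four legs, each term is $U^l$ times a connected function of $l\le4$ on-site operators, at least $2l-4$ of them odd. Each term is therefore $O(U^2)$. Since $|{-i\omega}+h_k|\ge|\omega|$, these estimates together give the first bound.

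Now use (4) on leg 1. The terms $\partial_\tau a$ and $j$ contribute $O((|\omega|+t)U^{-3})$. The contact terms are
$$\tfrac4U\big[\delta_{13}\langle m_{\uparrow\uparrow}c_2c_4^\dagger\rangle_c-\delta_{14}\langle m_{\uparrow\downarrow}c_2c_3^\dagger\rangle_c\pm\delta_{12}\langle\Delta c_4^\dagger c_3^\dagger\rangle_c\big].$$
Use (4) again, on leg 2 in the first two terms and on leg 4 in the third. Every resulting term that still contains two odd operators is $O((|\omega|+|\omega'|+t)U^{-3})$.

By (2), what remains is $16U^{-2}$ times the Fourier transform of $W(r,s)$, together with $\pm16U^{-2}$ times the on-site pair susceptibility. Kubo and Kishi [5] proved that at half filling the static charge and on-site pair susceptibilities are $O(1/U)$ at every wave vector. The dynamic charge susceptibility is no larger than the static one. Only the spin part survives. ∎

We can now analyze the Bethe–Salpeter equation of Ref. [1],
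$$\lambda\phi(p)=-\frac TN\sum_{p'}\Gamma(p,p')|G(p')|^2\phi(p').$$
The irreducible vertex is $\Gamma=P^{-1}-P_0^{-1}$. Hence the numbers $1/(1-\lambda)$ are the eigenvalues of $R=|g|^{-1}P|g|^{-1}$.

Complex conjugation transposes $P$ and reverses imaginary time. On singlets this reversal equals spatial inversion, which is a symmetry, so $R$ is self-adjoint. On any finite lattice (3) gives $P_c=O(\omega^{-2}\omega'^{-2})$, so $R-1$ is Hilbert–Schmidt. In each symmetry sector we therefore have the variational principle
$$\frac1{1-\lambda}=\sup_f\frac{P[f]}{P_0[f]} .\tag5$$

When $\lambda$ in (5) is positive, it is the largest eigenvalue below 1, and this is what we mean by *leading*. Eigenvalues above 1 come from negative directions of $P$. They enter through divergences of $\Gamma$ [13] and do not signal a pairing instability. We write $\lambda_d$ for (5) in the even-frequency $d_{x^2-y^2}$ sector.

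**Theorem 1.** *There is an absolute constant $C$ such that, for all $U,t,T>0$, all $\mu$ and all $L$, $W>0$ implies*
$$\lambda_d\ge\frac{U^2W^3}{CE^2},\qquad E=U+t+|\mu|+T .$$

*Proof.* Fix a real, smooth, even $v$ supported in $[-1,1]$, with $\int v=0$ and $\int v^2=1$. Take $\psi=d_rv(s/s_0)$ in Lemma 4, with $s_0=\epsilon W/E$ and $\epsilon$ a small absolute constant. Note that $W\le1$.

The commutators of $H$ with $\mathbf S_x$ and $n_x$ are $O(t)$, so $W(r,s)\ge W-Ct|s|$ for near neighbors. Lemma 4 gives $|Y|\le Cs_0^2$, and Lemma 5 gives $P^a[\psi]\ge-Cs_0^3$. Since $\int v=0$, (1) gives $P^a_0[\psi]\le\frac TN\sum|\hat\psi|^2/\omega^2\le Cs_0^3$. Therefore
$$P[f]-P_0[f]\ge U^2s_0(W-CEs_0)\ge\tfrac12U^2s_0W .$$
Again by (1),
$$P_0[f]\le\frac{2T}N\sum_p|\hat\psi|^2\Big(\omega^2+\frac{h_k^4}{\omega^2}\Big)\le\frac C{s_0}.$$
So $P[f]/P_0[f]-1\ge U^2W^3/(CE^2)$. The right side is bounded by a constant, and (5) gives the claim. ∎

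At strong coupling the bound becomes of order one. The effect comes from the spin-dependent anticommutators of Hubbard operators, on which kinematic theories of pairing are also based [14].

**Theorem 2.** *There is an absolute constant $C$ such that, if $U/t\ge C$, $|\mu|\le U$, $T\le t$ and $W\ge2\sqrt\theta$, then for all $L$*
$$\lambda_d\ge\frac{W-2\sqrt\theta}{W+\gamma^2+C/\ln^2\theta},\qquad\gamma=1-\frac n2-\frac\mu U .$$

*Proof.* Set $U=1$. At $t=0$ one has $c_\sigma(\tau)=e^{\tau(\mu-n_{-\sigma})}c_\sigma$, which is annihilated by $\Lambda(\partial)=(\partial-\mu)(\partial-\mu+1)$. Fix a nonzero real, smooth, even $v_0$ supported in $[-1,1]$. For $s_0\ge1$ put
$$v(s)=\partial^2(\partial^2-\tfrac14)\,[v_0(s/s_0)],\qquad F=\Lambda(\partial)\Lambda(-\partial)v,\qquad f=d_rF .$$

We first compute $\langle\mathcal C_0\rangle$. At $t=0$ the product $c_{x+r\uparrow}(s/2)c_{x\downarrow}(-s/2)$ is a combination of $1$ and $e^{\pm s/2}$, all of which are orthogonal to $F$. So the block-ordered term in $\mathcal C_0$ vanishes. After integration over $s'$, the time-ordered term vanishes for $|\tau|>s_0$. We may thus integrate by parts and put $\Lambda(\partial)$ on legs 1 and 2.

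At $t=0$ we have the operator identity
$$\Lambda(\partial_1)\,\mathcal Tc_\sigma(1)c^\dagger_{\sigma'}(3)=\big[(\partial_1+\gamma)\delta_{\sigma\sigma'}-m_{\sigma\sigma'}(x_1)\big]\delta_{13},$$
and $m$ is independent of time. Each pair occupies two different sites, so only the direct and exchange contractions occur. Taking the expectation in the true Gibbs state and using (2) gives
$$\langle\mathcal C_0\rangle=I\,(\gamma^2+\bar\omega^2+W).$$
Here $I$ is the total mass of the measure $|\Lambda(i\omega)|^2|\hat v(\omega)|^2d\omega/2\pi$, and $\bar\omega^2$ is the mean of $\omega^2$ in this measure. Its density is $|\widehat{v_0(\cdot/s_0)}|^2$ times a monic polynomial of degree six in $\omega^2$ with nonnegative coefficients. Scaling each monomial gives $\bar\omega^2\le C/s_0^2$ and $I\ge s_0^{-11}/C$.

Next, apply the exact equations of motion to $n_{-\sigma}c_\sigma$ and $(1-n_{-\sigma})c_\sigma$. With (1) they give
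$$\Lambda(-i\omega)\,g(p)=\gamma-i\omega+O\big(\theta(1+|\omega|^{-1})\big).$$
Since $\hat v$ contains a factor $\omega^2$, Parseval's identity yields $P_0[f]\le I(\gamma^2+\bar\omega^2)+C\theta s_0$.

This error and the one in Lemma 5 are each at most $I\theta e^{C_1s_0}$, for a large absolute $C_1$. Choose $s_0=\ln(1/\theta)/2C_1$. For small $\theta$ this meets the conditions of Lemma 5, and
$$\frac{P[f]}{P_0[f]}\ge\frac{\gamma^2+\bar\omega^2+W-\sqrt\theta}{\gamma^2+\bar\omega^2+\sqrt\theta}.$$
The theorem follows from (5). ∎

**Corollary.** *As $U/t\to\infty$, the following hold uniformly in $L$.*

1. *If $\frac12\le n\le1$, $T\le t$ and $W\ge0$, then $\lambda_d\ge W/[W+(1-n/2)^2]-o(1)$.*
2. *If $0\le1-n=o(t/U)$ and $T\le CJ$, then $\lambda_d\ge w/(w+\frac14)-o(1)$, with $w$ as in Lemma 1. In particular, $\liminf\lambda_d\ge\frac12$ if also $T/J\to0$.*
3. *If $n=1$ and $T\le CJ$, then $\lambda_d\to1$.*

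*Proof.* The pressure is convex in $\mu$ and nonnegative. At $\mu=-4t$ it is at most $2T\ln2$, by comparison with $U=0$. Hence $n\ge\frac12$ forces $\mu\ge-4t-4T\ln2$. Also $n\le1$ forces $\mu\le U/2$. Thus $0\le\gamma\le1-n/2+O(\theta)$, with $\gamma=0$ at half filling. Apply Theorem 2 and Lemma 1. ∎

Statements 2 and 3 need no assumption on $W$. With the numerical Heisenberg bond energy $-0.335$ [15], the low-temperature bound in statement 2 becomes $0.57$.

These lower bounds do not separate the $d$-wave from the extended $s$-wave channel. In the Mott regime we can make that separation. Define the matrix in fermionic Matsubara frequencies
$$M_{\omega\omega'}=T\,\frac{\chi(Q,\omega-\omega')-\chi(0,\omega-\omega')}{\sqrt{|\omega\omega'|}},$$
where $\chi$ is the exact susceptibility of the Hubbard model, and let $\kappa$ be its largest eigenvalue.

**Theorem 3.** *Fix $J/T\in(0,b_0]$ and $n=1$. For $U/t$ large and all $L\ge L_0(U/t)$, the leading singlet eigenvalue is simple, and its eigenfunction is even in frequency with $d_{x^2-y^2}$ symmetry. As $U/t\to\infty$,*
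$$\frac1{1-\lambda_d}=[1+o(1)]\,\frac{\kappa\,U^2\ln(U/t)}{16\pi Wt},\qquad\text{so that}\qquad1-\lambda_d\asymp\frac{(t/U)^3}{\ln(U/t)} .$$
*In every other singlet sector, including the odd-frequency ones, the leading eigenvalue satisfies $(1-\lambda_d)/(1-\lambda)\to0$.*

*Proof.* Set $T=1$ and $\ell=\ln(U/t)$. As in the van Hove patch picture of weak coupling [16], the points $(\pi,0)$ and $(0,\pi)$ dominate. Here, however, they are saddle points of the band of zeros of $G$.

The density of states of $\varepsilon_k$ is $(2\pi^2t)^{-1}[\ln(t/|\varepsilon|)+O(1)]$ within the band. It is at most $C_\eta/t$ outside the two discs of radius $\eta$ around the saddle points. For large $L$, the sum $N^{-1}\sum_ku(p)^2$ therefore has three properties:

- It is at most $\min\{C\ell/(t|\omega|),\,\omega^{-2}\}$.
- The part outside the discs is at most $C_\eta/(t|\omega|)$.
- At fixed $\omega$, each disc contributes $[1+o(1)]\,\ell/(16\pi Wt|\omega|)$.

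In particular $N^{-1}\sum_pu^2\le C\ell^2/t$, and the frequencies $|\omega|>t^{3/2}$ contribute at most $Ct^{-3/2}$ to this sum.

By Lemmas 3 and 6, the kernel of $R-1$ is bounded by $CU^2u(p)u(p')$ everywhere. For $|\omega|,|\omega'|\le t^{3/2}$ it equals
$$-U^2\,u(p)\,\chi(p-p')\,u(p')\tag6$$
up to $O(U^2t^{-1/2})u(p)u(p')$. Replacing $R-1$ by (6) at all frequencies thus costs, in Hilbert–Schmidt norm,
$$CU^2(\ell^2t^{-3/2}+\ell t^{-5/4})=o(U^2\ell/t).$$

To reduce (6) further, let
$$Z(\Omega)=\sum_r(1+|r|)\Big|\int_0^1ds\,e^{i\Omega s}\langle\mathbf S_r(s)\cdot\mathbf S_0\rangle\Big| .$$
This bounds $\chi$ and its Lipschitz constant in $q$. Lemma 2, Parseval's identity and $|\langle\mathbf S_r(s)\cdot\mathbf S_0\rangle|\le\frac34$ give $\sum_\Omega Z^2\le C$. By the Cauchy–Schwarz inequality,
$$\sum_{\omega\omega'}\frac{Z(\omega-\omega')^2}{|\omega\omega'|}\le C,$$
and the tail of this sum at large $|\omega|$ or $|\omega'|$ is uniformly small.

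Hence, in units of $U^2\ell/t$, discarding momenta outside the discs costs $C_\eta\ell^{-1/2}$. Replacing $k-k'$ by $0$ or $Q$ costs $C\eta$. Inserting the asymptotic disc weights costs $o(1)$. Let $\theta\to0$ and then $\eta\to0$. In the basis of normalized functions $u$ restricted to the discs, we obtain, in norm,
$$R-1=\frac{U^2\ell}{16\pi Wt}\big[M\oplus M_s\oplus0+o(1)\big].\tag7$$

The matrix $M$ acts on the difference of the two discs, which has $d_{x^2-y^2}$ symmetry. The matrix $M_s$ acts on their sum and has $-\chi(Q)-\chi(0)$ in the numerator. Both act on even functions of $\omega$, by the singlet condition.

Let $\chi_q(s)$ be the imaginary-time form of $\chi(q,\Omega)$. Its spectral representation shows that it is nonnegative and convex. Multiplication by $-\chi_Q(s)-\chi_0(s)$ is a nonpositive operator, so $M_s\le0$.

It remains to study $M$. At half filling,
$$(-1)^{r_1+r_2}\langle\mathbf S_r(s)\cdot\mathbf S_0\rangle\ge0 .$$
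Indeed, a particle–hole transformation of the down spins turns the transverse part of this expression into the on-site pair correlation of the attractive model. A real Hubbard–Stratonovich field then represents it as an average of squares [17].

Thus $\chi_Q(s)-\chi_0(s)$ is nonnegative, and at $s=0$ it is at least $8W-o(1)$. It is convex, because $\chi_0(s)$ is constant. By the $f$-sum rule its initial slope is $O(\langle K\rangle/N)$, which is $O(J)$ by Lemma 1. Therefore $\chi(Q,0)-\chi(0,0)\ge1/C$, and $1/C\le\kappa\le C$.

For $\Omega\ne0$ we have $\chi(0,\Omega)=0$, while $\chi(Q,\Omega)$ is nonnegative and nonincreasing in $|\Omega|$. So $M$ has nonnegative entries, and $\kappa$ is attained on an even function.

By the tail bound above, any sequence of these matrices has a norm-convergent subsequence. The limit is either irreducible or a positive multiple of ${\rm diag}(1/|\omega|)$. In the first case its top eigenvalue is simple by the Perron–Frobenius theorem. In the second it is simple on even functions. Hence $\kappa$ is separated from the rest of the even spectrum, uniformly as $\theta\to0$. All the claims now follow from (7). ∎

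The mechanism proposed in Ref. [1] thus has an exact form. Short-range AF correlations produce $d_{x^2-y^2}$ attraction at every coupling and filling, and the attraction is of order one at strong coupling. In the Mott regime, the growth of $\chi$ from $q=0$ to $q=Q$ makes this channel the leading one. The approach of $\lambda_d$ to 1 there comes from the smallness of $P_0$, while $P_c$ stays of order $U^{-2}$. A large $\lambda_d$ is therefore not by itself evidence of superconductivity, and none is proved here.

We have also not proved that the $d$-wave channel leads in the doped model, or for $T<J$; in those cases we have only the lower bounds. The restriction $J/T\le b_0$ in Theorem 3 enters solely through Lemma 2. The theorem therefore extends to any fixed $J/T$ at which that clustering estimate holds.
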